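\documentclass[letterpaper,10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Capacity of the AWGN Channel Under Output Quantization:
An Elementary Proof That $K+1$ Mass Points Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the average power constrained Additive White Gaussian
Noise (AWGN) channel with its output quantized to $K$ bins. Singh,
Dabeer and Madhow showed that some input with at most $K+1$ mass
points achieves its capacity. We give a short, self-contained proof,
which includes the existence of an optimal input. It needs no
optimality conditions, no bound on the input amplitude, no weak
compactness and no theory of extreme points. The proof applies to
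every channel with $K$ outputs and continuous transition
probabilities, and for this class the bound $K+1$ is sharp. It also
shows that a jointly optimal input and quantizer exist.
\end{abstract}

\section{Introduction}
At large bandwidths, a receiver may only be able to afford a few bits
of analog-to-digital conversion per sample. The basic model for such
a link is the AWGN channel followed by a quantizer with $K$ bins.
Singh, Dabeer and Madhow \cite{SDM,SDMlong} proved that, under an
average power constraint, the capacity of this channel is achieved by
an input with at most $K+1$ mass points.

Their proof has four stages. It establishes that an optimal input
exists, and derives the Karush-Kuhn-Tucker (KKT) condition for it. It
then combines this condition with Gaussian tail behavior to show that
the input has bounded support. Finally, it applies Dubins' theorem
\cite{Dubins} on a compact interval, extending an argument of
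Witsenhausen \cite{Wits}; see \cite{Dytso} for a review of such
methods. The recent proof by Khan \cite[Lemmas 11, 12, 58]{Khan} for
one-bit multiantenna channels likewise passes through existence (by
Prokhorov's theorem), the KKT condition and bounded support before
it reduces the number of mass points. Koch and Lapidoth
\cite[Theorem 1]{KL} treat $K=2$ with arbitrary Borel quantization
regions. Their work is the closest to ours in its plan, which is to
limit the number of mass points first and to prove attainment
afterwards.

In this paper, we do all the optimization over inputs with finitely
many values. A linear dependence removes mass points until $K+1$
remain. If a point $x_j$ of mass $p_j$ is then recorded as
$u_j=\sqrt{p_j}\,x_j$, the power constraint becomes a Euclidean ball,
and the best such input exists by the extreme value theorem. Rounding
shows that no other input does better. The first step is the
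classical elimination behind Carath\'eodory's theorem and Gallager's
bound for discrete memoryless channels \cite[p.~96]{Gallager}, and
the rounding is standard. The change of variable is akin to the
perspective functions of convex analysis. Our contribution is to
combine these three devices into a complete proof, in which existence
comes as a by-product and the peak constrained case needs no
separate theorem.

Section \ref{sec:model} sets up the model, and Section
\ref{sec:discrete} contains the proof. Section \ref{sec:quantizer}
considers optimization over the quantizer, and Section
\ref{sec:conclusions} concludes.

\section{Channel Model}\label{sec:model}
Fix thresholds $-\infty=q_0<q_1<\cdots<q_K=\infty$. The \emph{AWGN
channel with quantized output} (AWGN-QO) adds independent
$\mathcal{N}(0,\sigma^2)$ noise to a real input $X$, and reports the
index $Y$ of the bin containing the sum. With $\Phi$ the standard
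normal distribution function, $Y=i$ has probability
\begin{equation}\label{eq:awgn}
W_i(x)=\Phi\Big(\frac{q_i-x}{\sigma}\Big)
      -\Phi\Big(\frac{q_{i-1}-x}{\sigma}\Big)
\end{equation}
given $X=x$.

Only the continuity of \eqref{eq:awgn} will matter. We therefore let
$\cX\subseteq\R$ be any closed interval, bounded or not, and let
$W(x)=(W_1(x),\ldots,W_K(x))$ be any probability vector that depends
continuously on $x\in\cX$. The AWGN-QO channel has $\cX=\R$. An input
$X$ is \emph{admissible} if it takes values in $\cX$ and
$\E X^2\le P$. We assume that an admissible input exists, as is
automatic when $0\in\cX$ and $P\geq 0$.

Let $H$ denote the entropy of a probability vector, and put
$h(x)=H(W(x))$. The mutual information $H(Y)-H(Y|X)$ is
\begin{equation}\label{eq:I}
I(X)=H\big(\E W(X)\big)-\E h(X),
\end{equation}
and the capacity $C$ is the supremum of $I(X)$ over admissible inputs.
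Note that $H$, $W_1,\ldots,W_K$ and $h$ are all bounded and
continuous.

\section{A Discrete Input Is Optimal}\label{sec:discrete}
We first show that, among inputs with finitely many values, it is
enough to consider those with at most $K+1$. We then find a best input
of this size, and compare it with an arbitrary input.

\subsection{Removing Mass Points}
\begin{lemma}\label{lem:remove}
If $X$ is admissible and takes finitely many values, then some
admissible $X'$ with at most $K+1$ values has $I(X')\ge I(X)$.
\end{lemma}
\begin{IEEEproof}
Let $X$ have masses $p_1,\ldots,p_m>0$ at $x_1,\ldots,x_m$, where
$m>K+1$. The $K+1$ homogeneous equations
\[
\sum_j c_jW_i(x_j)=0\quad(1\le i\le K),\qquad \sum_j c_jx_j^2=0
\]
in $m$ unknowns have a solution $c\ne0$. Choose its sign so that
$\sum_j c_jh(x_j)\ge0$. Adding the first $K$ equations gives
$\sum_j c_j=0$, so some $c_j$ is positive. Let
$t=\min\{p_j/c_j:c_j>0\}$. The masses $p_j-tc_j$ are nonnegative and
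sum to one, and at least one of them is zero. Passing to these masses
preserves $\E W(X)$ and $\E X^2$ and does not increase $\E h(X)$, so
it does not decrease \eqref{eq:I}. Repeat until at most $K+1$ points
remain.
\end{IEEEproof}

\subsection{Achievability of Capacity}
\begin{lemma}\label{lem:best}
Among the admissible inputs with at most $K+1$ values, there is one
that maximizes $I$.
\end{lemma}
\begin{IEEEproof}
Let $S$ be the set of pairs $(p,u)\in\R^{K+1}\times\R^{K+1}$ such that
$p$ is a probability vector, $\sum_j u_j^2\le P$, and
$u_j/\sqrt{p_j}\in\cX$ whenever $p_j>0$. The last condition is void
for $\cX=\R$, and in general it fails on an open set. Thus $S$ is
compact.

To $(p,u)\in S$ assign the input that puts mass $p_j$ at
$u_j/\sqrt{p_j}$ for each $j$ with $p_j>0$. Its power is at most
$\sum_j u_j^2\le P$, so it is admissible. Every admissible input with
at most $K+1$ values arises in this way: set $u_j=\sqrt{p_j}\,x_j$ and
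pad with zeros.

For a bounded continuous $f$ on $\cX$, this input has
\[
\E f(X)=\sum_j p_j\,f\big(u_j/\sqrt{p_j}\big),
\]
where a term with $p_j=0$ is read as $0$. Each term is continuous on
$S$. This is clear where $p_j>0$, and it holds where $p_j=0$ because
the term is at most $p_j\sup|f|$ in absolute value. Taking $f=W_i$ and
$f=h$ shows that \eqref{eq:I} is continuous on the nonempty compact
set $S$, so it attains its maximum there.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
The capacity $C$ is achieved by an admissible input with at most $K+1$
mass points. In particular, this holds for the AWGN-QO channel, for
every quantizer and every average power constraint.
\end{theorem}
\begin{IEEEproof}
Let $X^*$ be the maximizer from Lemma \ref{lem:best}, and let $X$ be
any admissible input. Let $a$ be the point of $\cX$ nearest to $0$
(so $a=0$ for the AWGN-QO channel). Obtain $X_n$ by rounding $X$
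toward $a$ onto the finite grid
$\{a+k/n:k\in\mathbb{Z},\ |k|\le n^2\}$. Since $X_n$ lies between $a$
and $X$, it belongs to $\cX$ and $|X_n|\le|X|$. Hence $X_n$ is
admissible, and Lemma \ref{lem:remove} gives $I(X_n)\le I(X^*)$. As
$X_n\to X$ pointwise, bounded convergence in \eqref{eq:I} yields
\[
I(X)=\lim_{n\to\infty}I(X_n)\le I(X^*).
\]
Therefore $I(X^*)=C$.
\end{IEEEproof}

This completes the proof of the main result of \cite{SDM}, which is
Proposition 2 there. Taking $\cX$ bounded also gives Theorem 1 of
\cite{SDM}, on joint peak and average power constraints. The
intermediate result of \cite{SDM} that every optimal AWGN-QO input has
bounded support is bypassed. The rest of this paper is supplementary.

\subsection{Sharpness for General Channels}
The conclusions of \cite{SDM} ask which other channels obey the bound
$K+1$. Theorem \ref{thm:main} shows that continuity is enough. Under
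that hypothesis alone, the bound cannot be lowered.

\begin{proposition}\label{prop:sharp}
For each $K\ge2$, there are a continuous $W$ on $\R$ and a power $P$
for which the optimal input distribution is unique and has $K+1$ mass
points.
\end{proposition}
\begin{IEEEproof}
Let $U$ be the uniform probability vector, $e_i$ the unit mass at $i$,
and $D$ the relative entropy. Choose a positive probability vector $R$
with distinct entries, so close to $U$ that $d=D(U\|R)<\log(1/R_i)$
for all $i$. The numbers $x_i=\sqrt{\log(1/R_i)-d}$ are positive and
distinct. Put $b_i(x)=\max\{0,1-|x-x_i|/\epsilon\}$, with
$\epsilon<\min_i x_i/2$ small enough that the $b_i$ have disjoint
supports. Then $b_i(x)x_i^2<x^2$ unless $x\in\{0,x_i\}$. Define
\[
W(x)=U+\sum_i b_i(x)(e_i-U).
\]
By convexity of $D$,
\[
D(W(x)\|R)\le d+\sum_i b_i(x)x_i^2\le d+x^2,
\]
and the two ends are equal exactly on $A=\{0,x_1,\ldots,x_K\}$. So
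every admissible input satisfies
\[
I(X)=\E D(W(X)\|R)-D(\E W(X)\|R)\le d+P,
\]
with equality if and only if $X\in A$ almost surely, $\E W(X)=R$ and
$\E X^2=P$. If $p_0$ is the mass at $0$, the first two conditions say
that the mass at $x_i$ is $R_i-p_0/K$. The power is then
$\sum_i(R_i-p_0/K)x_i^2$, which is strictly decreasing in $p_0$. Fix
$p_0\in(0,K\min_iR_i)$, and let $P$ be the corresponding power. Exactly
one distribution attains $d+P$, and all its $K+1$ masses are positive.
\end{IEEEproof}

\section{Optimizing the Quantizer}\label{sec:quantizer}
So far the quantizer has been fixed. The argument of Lemma
\ref{lem:best} also allows it to vary. For $K=2$, the following result
is contained in \cite[Theorem 1]{KL}.

\begin{proposition}
For the AWGN-QO channel, the supremum of the mutual information over
all admissible inputs and all quantizers with $K$ interval bins is
attained, by an input with at most $K+1$ mass points.
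\end{proposition}
\begin{IEEEproof}
Allow empty bins, so that the thresholds range over the compact set
\[
T=\{q:-\infty\le q_1\le\cdots\le q_{K-1}\le\infty\}.
\]
The functions $W_i$ and $h$ are bounded and jointly continuous on
$\R\times T$. As in Lemma \ref{lem:best}, $I$ is continuous on
$S\times T$ and attains its maximum there. By Theorem \ref{thm:main},
applied to each $q$, no other input and quantizer do better. If the
maximizing quantizer has fewer than $K$ nonempty bins, split bins until
it has $K$. The old output is a function of the new one, so the mutual
information does not decrease.
\end{IEEEproof}

\section{Conclusions}\label{sec:conclusions}
The optimality of $K+1$ mass points follows from one linear system,
the extreme value theorem and bounded convergence. The count has a
direct meaning: $K$ equations preserve the output distribution, and one
more preserves the power.

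The computations in \cite{SDM} suggest that $K$ points are enough for
the AWGN-QO channel, and we do not settle that question. Proposition
\ref{prop:sharp} shows that a proof would have to use more about
\eqref{eq:awgn} than its continuity.

\end{document}
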